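# Exact Localized Eigenstates near a Saddle-Node Bifurcation of the Quantum Kicked Rotor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that individual eigenstates of the resonant quantum kicked rotor, in dimension $N$, localize on the orbits born at $K^*=4\pi$. For all but a vanishing fraction of Bloch phases this happens once $K/K^*-1$ exceeds $\frac12(\pi/9)^{2/5}(\log N/N)^{4/5}$ by a fixed factor, far below the Airy scale $N^{-2/3}$. This is where the WKB tunnelling rate of the new island drops below the mean level spacing. On the Airy scale almost all island levels are eigenstates. Their contribution to the inverse participation ratio is asymptotically proportional to $N^{-1/3}\log N$ and does not oscillate.

&nbsp;

Wave functions of chaotic systems can be confined by interference [1], enhanced along periodic orbits [2], or held in regular islands [3]. Varga, Pollner and Eckhardt [4] added bifurcations to this list. From a diagonal approximation and numerical data they proposed an Airy law for the inverse participation ratio near a saddle node. Keating and Prado [5] found scar exponents for generic bifurcations, for intensities averaged over many levels. For single states, Bäcker, Ketzmerick and Monastra [6] argued that a regular state survives when its decay rate is below the inverse Heisenberg time. Proofs are difficult because an approximate eigenfunction may be a mixture of many exact ones. They exist for maps with a sharply divided phase space [7] and, following Hassell's parameter variation [8], for positive weight on KAM tori [9] and concentration on bouncing ball orbits [10]. In these works the classical structure is fixed. Here the island shrinks with Planck's constant, and we prove that the criterion of [6] is sufficient for the standard map itself. Nothing is assumed about the chaotic states.

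At $\hbar=4\pi/N$ the rotor is periodic in momentum and splits into the $N\times N$ unitary matrices
$$U(a)=e^{-i(K/\hbar)\cos(\theta+a)}F,\qquad F=e^{-i\hbar m^2/2}.\tag{1}$$
Here $\theta=2\pi l/N$, $\langle\theta|m\rangle=N^{-1/2}e^{im\theta}$ and $p=\hbar m$. The Bloch phase is $Na$, and $\mathbb E$ denotes the average over $a\in[0,2\pi)$. Reference [4] considers $U(0)$. As in its figures, $N$ is odd.

Classically, pairs of fixed points are created at $K^*=4\pi$, at angle $\pm\pi/2$ and $p=0,2\pi$. On the cylinder they are accelerator modes [11], and at $K=K^*$ no orbit gains momentum faster. The proof rests on this fact. Put $x=\theta+a-\pi/2$ and remove the acceleration by a scalar factor,
$$W(a)=e^{-iN(a-\pi/2)}U(a)=e^{-i(K^*x-K\sin x)/\hbar}F .$$
For $K>K^*$ define
$$\cos x_0=\frac{K^*}{K},\quad \Omega=\sqrt{Kx_0},\quad p_0=\Omega x_0,\quad h=\frac{\hbar}{x_0p_0},\quad t=\frac{\Omega}{h}.$$
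In the variables $y=x/x_0$ and $\eta=p/p_0=-ih\partial_y$, the corresponding operator on the line is
$$\mathcal W=e^{-itv(y)}e^{-itT},\qquad T=\frac{\eta^2}{2},\qquad v=\frac{x_0y\cos x_0-\sin x_0y}{x_0^3}.\tag{2}$$
On complex compact sets $v=v_0+O(\Omega^4)$, where $v_0=y^3/6-y/2$. The Hamiltonian $H=T+v_0$ has a well at $y=1$ with energy $-1/3$ and a barrier at $y=-1$ with energy $1/3$. Let $A(E)$ and $P(E)$ be the area and period of its closed orbits. Let $S(E)=\int\sqrt{2(v_0-E)}\,dy$ be the action across the barrier. Then $S(-1/3)=12/5$ and $A(1/3)=24/5$.

Throughout, $N\to\infty$ with
$$t\le C_0,\qquad h\log N\le C_0,\tag{3}$$
for an arbitrary constant $C_0$. This is the range $c(\log N/N)^{4/5}\le K-K^*\le CN^{-2/3}$. In it $\Omega\asymp(Nh)^{-1/5}$ and $cN^{-1/5}\le\Omega\le CN^{-1/6}$. Errors $O(\Omega^\infty)$ are therefore $O(N^{-\infty})$, while errors $O(h^\infty)$ need not be.

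Let $u_\alpha$ be orthonormal eigenvectors of $U(a)$, with momentum components $c_{\alpha m}$. The measure of localization in [4], and the law proposed there, are
$$L=\frac13\sum_{\alpha,m}|c_{\alpha m}|^4,\qquad L-1\simeq N^{1/3}\mathrm{Ai}^2[bN^{2/3}(K-K^*)].\tag{4}$$
The Airy function comes from a single traversal of the orbits. Indeed, a Gauss sum and Bessel's integral give
$$|\mathbb E\,\mathrm{Tr}\,W|=N^{1/2}|\mathsf J_N(NK/K^*)|\approx2^{1/3}N^{1/6}|\mathrm{Ai}(-z)|,\qquad z=2^{1/3}N^{2/3}(K/K^*-1),$$
and $t\approx2z^{3/2}$. To resolve single states we shall sum all traversals.

A function $f$ on the line, with semiclassical Fourier transform $\hat f$, is placed on the island at $p=2\pi j$, $j=0,1$, by
$$J_jf=\sqrt{hx_0}\sum_{m\in\mathbb Z}e^{im(a-\pi/2)}\,\hat f\big(hx_0(m-jN/2)\big)\,|m\rangle .$$
By Poisson summation, $J_j$ multiplies $f$ by $e^{ijNx/2}$, periodizes it in $x$ and samples it on the grid. Hence
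$$WJ_j=\zeta_jJ_j\mathcal W,\qquad \zeta_0=1,\quad\zeta_1=-e^{-i\pi N/2}=\pm i .$$
Call $f$ *tame* if each norm $\|y^k\eta^{k'}f\|$ is bounded uniformly in $N$. The operator $J_j^*J_{j'}$ is $\delta_{jj'}$ plus a lattice sum of phase space translations of length at least $2\pi/x_0$. For tame functions, therefore,
$$\langle J_jf,J_{j'}g\rangle=\delta_{jj'}\langle f,g\rangle+O(N^{-\infty}).\tag{5}$$
For the same reason, Weyl operators $\mathrm{Op}(\chi)$ with Schwartz symbols keep their usual norm bounds [12] when composed with $J_j$ or $J_j^*$.

Let $E_n<1/3$ and $\psi_n$ be the eigenvalues and eigenfunctions of $H$ on $y>-1$ with a Dirichlet condition. We use the following standard facts for energies below $1/3-\kappa$ [13, 14]. The levels obey $A(E_n)=2\pi h(n+\frac12)+O(h^2)$ and are spaced by at least $ch$. They and their eigenfunctions change by $O(e^{-c/h})$ if the well is closed elsewhere inside the barrier.

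Put $\mu_{jn}=\zeta_je^{-itE_n}$. Call the level $(j,n)$ *$\kappa$-isolated* if
$$|\mu_{jn}-\mu_{j'n'}|\ge\kappa\Omega\quad\text{for }(j',n')\ne(j,n),\qquad|\mu_{jn}-\zeta_{j'}e^{-it/3}|\ge\kappa t\quad\text{for }j'=0,1.\tag{6}$$
This condition involves only the cubic oscillator, and it implies $E_n\le1/3-\kappa$. For $t\le2.3$ the phases of one island span less than $\pi/2$. Every level at a fixed distance below the barrier top is then isolated. We shall see that for larger $t$ almost all levels are. The main estimate is the following.

> Fix $C_0,\kappa,\delta,R>0$ and assume (3). For every $\kappa$-isolated level there is a tame function $q=e^{itT/2}\psi_n+o(1)$, independent of $a$, with $\|J_jq\|=1$ and
> $$\mathbb E\Big[1-\max_\alpha|\langle u_\alpha,J_jq\rangle|^2\Big]\le CN^{2/5}e^{-(S(E_n)-\delta)/h}+CN^{-R}.\tag{7}$$
> The constant $C$ depends only on $C_0,\kappa,\delta,R$.

The proof moves $a$ into the complex plane, where everything except the islands is damped. Complex deformation was used for the decay of accelerator modes in [15], and a complex parameter for constructing quasimodes in [10]. Here it also counts the levels near the island level, on a scale finer than the mean spacing. We may assume that $\delta$ is small and $R$ is large.

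With $\sigma=x_0h$, put
$$B=W(a-i\sigma)=MF,\qquad M=e^{-itv(y-ih)},\qquad\mathcal B=e^{\eta}\mathcal We^{-\eta}=Me^{-itT}.$$
Each factor intertwines separately, so $BJ_j=\zeta_jJ_j\mathcal B$ and $J_j^*B=\zeta_j\mathcal BJ_j^*$. From (2),
$$|M|=e^{-\Omega v'+O(\Omega h^2)},\qquad v'=\frac{\cos x_0-\cos x}{x_0^2}\ge cy^2-C\quad(|x|\le\pi).\tag{8}$$
In particular $\|B\|\le1+C\Omega$.

We first compare the map with a flow, using a commutator bound of the kind familiar for splitting methods [16]. Let
$$\mathcal V=e^{-itT/2}\mathcal We^{itT/2}=e^{-itT/2}e^{-itv}e^{-itT/2}.$$
Let $-itG$ be its Baker–Campbell–Hausdorff series, cut at commutators of length $k$. Only odd lengths occur. Hence $G=H+\Omega^2Z$, where $Z$ is a real symmetric differential operator in $h\partial_y$ with entire, locally uniformly bounded coefficients.

Let $f$ be tame and supported in a fixed interval. Let $v_c$ equal $v$ near that interval and be bounded with all its derivatives. Then, for real $E$ and large enough $k$,
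$$\|(\mathcal V-e^{-itE})f\|\le t\|(G-E)f\|+O(N^{-R}),\qquad\mathcal Vf=e^{-it(T+v_c)}f+O(t\Omega^{3/2}).\tag{9}$$

To see this, replace $v$ by $v_c$ and cut off $T$ smoothly at $|\eta|=\Lambda=\Omega^{-1/12}$. On $f$ this changes the product and each commutator by $O(N^{-\infty})$, by tameness and because free motion lasts only a time $\Omega$. A nested commutator of length $r$ of the truncated $tT$ and $tv_c$ has norm $O((\Omega\Lambda^2)^r/h)$.

Now multiply both operators by $\tau\in[0,1]$. The product and the exponential of the cut series solve Schrödinger equations in $\tau$, whose generators are sums or integrals of unitary conjugates. Expand these conjugates by Taylor's formula. Terms of length at most $k$ agree, by the definition of the series, and the remainders are bounded by longer commutators. Duhamel's formula bounds the difference of the two unitaries by $C(\Omega\Lambda^2)^{k+1}/h$. Large $k$ gives the first part of (9), and $k=2$ gives the second.

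Next we construct $q$. Let $d(y)$ be the Agmon distance from the well at energy $E_n$. Let $I$ be the interval around the well whose ends have $d=S(E_n)-\delta$. Take the Dirichlet eigenpair $(e_0,w_0)$ of $H$ on $I$ that corresponds to $(E_n,\psi_n)$. Solve successively
$$(H-e_0)w_r=-Zw_{r-1}+\sum_{s=1}^re_sw_{r-s},\qquad e_r=\langle w_0,Zw_{r-1}\rangle,$$
with Dirichlet conditions and $w_r\perp w_0$. All $e_r$ are real.

For $\phi=(1-\delta)(d-\delta)_+$, Agmon's inequality [13] for Dirichlet functions reads
$$\|e^{\phi/h}f\|+\|e^{\phi/h}\eta f\|\le C\big(\|e^{\phi/h}(H-e_0)f\|+\|f\|\big).$$
Together with the level spacing and the differential equation, it gives $\|e^{\phi/h}\eta^sw_r\|\le C_{r,s}h^{-r}$ by induction. The $w_r$ also extend to entire functions. By Gronwall's inequality and Cauchy's estimates they are bounded by $e^{C/h}$ on compact sets.

Choose $\chi\in C_c^\infty(I)$ equal to one where $d\le S(E_n)-2\delta$, with $|(h\partial_y)^s\chi|\le C^s$ for $s\le\lceil1/h\rceil$ [17, Thm. 1.4.2]. Put
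$$w=\chi\sum_{r\le r_0}\Omega^{2r}w_r,\qquad E'=\sum_{r\le r_0}\Omega^{2r}e_r .$$
Since $\Omega^2/h=O(\Omega)$, the function $w$ is tame, and
$$w=\psi_n+O(\Omega+e^{-c/h}),\qquad E'=E_n+o(h),\qquad\|(G-E')w\|\le Ce^{-(S(E_n)-C\delta)/h}+C\Omega^{r_0}.$$
Cauchy's estimates give $\|\eta^sw\|\le C_1^s$ for $s=\lceil1/h\rceil$. As $1/h\ge(\log N)/C_0$, a smooth cutoff at a large *fixed* value of $|\eta|$ changes $w$ by only $O(N^{-R})$.

Let $q$ be $e^{itT/2}w$ with this cutoff, normalized by $\|J_jq\|=1$. This norm does not depend on $a$. Let $\mu$ be the phase factor of $\langle q,\mathcal Wq\rangle$. After renaming $\delta$, (9) gives
$$\|(\mathcal W-\mu)q\|\le C\rho,\qquad\rho=\Omega e^{-(S(E_n)-\delta)/h}+N^{-R}=o(\Omega).$$
It follows that $\mu=e^{-itE_n}+o(\Omega)$. By unitarity, $\langle q,\mathcal Wq\rangle=\mu+O(\rho^2)$.

The residual $g=(\mathcal W-\mu)q$ stays small after the deformation. The function $e^{-itv(y-i)}$ is uniformly bounded and $\hat q$ has fixed compact support, so $\|e^{\eta/h}g\|\le e^{C/h}$. Hölder's inequality gives
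$$\|e^\eta g\|\le\|g\|^{1-h}\|e^{\eta/h}g\|^h\le C\rho^{1-h}\le C'\rho,$$
because $N^{Rh}$ is bounded. The same argument applies to $\mathcal W^*$ with $e^{-\eta}$. Write $q_\pm=J_je^{\pm\eta}q$ and $\tilde\mu=\zeta_j\mu$. Then $\|q_\pm\|\le C$ and $\langle q_-,q_+\rangle=1$, and (5) gives
$$\|(B-\tilde\mu)q_+\|+\|(B-\tilde\mu)^*q_-\|\le C\rho,\qquad\langle q_-,Bq_+\rangle=\tilde\mu+O(\rho^2).\tag{10}$$

The central step is to show that the damped matrix has no other approximate eigenvector near $\tilde\mu$. We claim that for all real $a$ and all $\lambda=s\tilde\mu$ with $s\ge1$,
$$\|(B-\lambda)u\|\ge c\,\Omega\|u\|\qquad\text{whenever }\langle q_-,u\rangle=0.\tag{11}$$
Suppose not. Then along a sequence there are unit vectors $u\perp q_-$ with $(B-\lambda)u=o(\Omega)$. Since $\|B\|\le1+C\Omega$, we may assume that $(s-1)/\Omega\to\beta\ge0$. We may also assume that $t$ and $E_n$ converge and that $j$ and $\zeta_1$ are constant. We derive a contradiction in three steps.

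First, $u$ lives on the scale of the islands. Put $u'=Fu$ and $Y=\min(1,\Omega y^2)$ for $|x|\le\pi$. By (8), $1-|M|^2\ge cY-C\Omega$. Since $\|Mu'\|\ge1-o(\Omega)$ and $\lambda u=Mu'+o(\Omega)$, we obtain
$$\langle u',Yu'\rangle+\langle u,Yu\rangle\le C\Omega.\tag{12}$$
This confines $u$ in $y$.

For the momentum, fix a small $\xi>0$. For integers $0\le\ell\le\xi/x_0$ and $0\le k\le\xi/\Omega$ consider the unitaries
$$X_k=F^{-k}e^{i\ell x}F^k=e^{ik\hbar\ell^2/2}e^{i\ell x}e^{ik\ell p}.$$
They translate $y$ by an amount $y'$ with $|y'|\le h$, and
$$|\overline{M(y)}M(y+y')-1|\le C(\Omega+Y).$$
The equation for $u$, (12) and the Cauchy–Schwarz inequality therefore give
$$s^2\langle u,X_ku\rangle=\langle Mu',X_kMu'\rangle+o(\Omega)=\langle u,X_{k+1}u\rangle+O(\Omega).$$
Also $|1-e^{i\ell x}|\le C\xi(1+Y/\Omega)$, so $\langle u,X_0u\rangle=1+O(\xi)$. Summing over $k$ yields $\langle u,X_ku\rangle=1+O(\xi)$. As $k\hbar\ell^2\le\xi^3h$, we get $\|e^{ik\ell p}u-u\|\le C\sqrt\xi$.

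Every integer $r$ from $0$ to $\lfloor\xi/x_0\rfloor\lfloor\xi/\Omega\rfloor$ is a sum of two such products $k\ell$. Averaging $e^{irp}$ over these $r$ shows that $u$ has weight $O(\xi)$ where $\mathrm{dist}(p,2\pi\mathbb Z)\ge Cp_0/\xi^2$.

Lift $u$ to the distributions $\varphi_i=J_i^*u$, $i=0,1$. Along a subsequence they have finite semiclassical measures $\nu_i$, defined by $\langle\varphi_i,\mathrm{Op}(\chi)\varphi_i\rangle\to\int\chi\,d\nu_i$ for $\chi\in C_c^\infty$ [12, Ch. 5]. For a cutoff $g$, the operator $\sum_iJ_ig(y)g(\eta)J_i^*$ equals $g(x/x_0)g(p/p_0)$, with $x$ and $p$ taken modulo $2\pi$. The bounds just proved thus show that $\nu_0$ and $\nu_1$ are not both zero.

Second, these measures live inside the well. After any Schwartz cutoff, $(\zeta_i\mathcal B-\lambda)\varphi_i=o(\Omega)$. Since $t$ is bounded, the two factors of $\mathcal B$ act on Schwartz symbols within the ordinary calculus. Each of their derivatives carries a factor $t$, and locally $M=e^{-itv_0}(1-\Omega v_0'+o(\Omega))$. With $\dot\chi=\eta\partial_y\chi-v_0'\partial_\eta\chi$ we find
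$$\begin{aligned}\mathrm{Op}(\chi)\mathcal B&=\mathrm{Op}(\chi e^{-itH})+O(\Omega),\\ \mathcal B^*\mathrm{Op}(\chi)\mathcal B&=\mathrm{Op}(\chi+\Omega\dot\chi-2\Omega v_0'\chi)+o(\Omega),\\ \mathcal W\,\mathrm{Op}(e^{-\eta}\chi)-\mathrm{Op}(e^{-\eta}\chi)\mathcal B&=-\Omega\,\mathrm{Op}(e^{-itH-\eta}\dot\chi)+o(\Omega).\end{aligned}\tag{13}$$
The remainders are estimated in the Schwartz class.

The first line shows that $\nu_i$ is carried by the set where $(\zeta_ie^{-itH}-\lambda)/t\to0$. This is a discrete family of level sets of $H$. By (6), none of them has $|H-1/3|<\kappa$.

The second line gives $\int(\dot\chi-2v_0'\chi-2\beta\chi)\,d\nu_i=0$. On an unbounded orbit with time coordinate $\tau$, the measure is therefore a constant times $e^{2\eta-2\beta\tau}d\tau$. Such an orbit arrives from $\eta=+\infty$, with $|d\tau|\asymp\eta^{-4/3}|d\eta|$. Finiteness of $\nu_i$ forces the constant to vanish. Both measures are thus supported in
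$$\mathcal K=\{H\le1/3-\kappa,\ y>-1\}.$$

Third, inside the well only $\psi_n$ is available. Take $\chi=1$ near $\mathcal K$, supported in a small neighbourhood of it, and put
$$f_i=e^{-itT/2}\mathrm{Op}(e^{-\eta}\chi)\varphi_i .$$
Since $\dot\chi$ vanishes on $\mathcal K$, the last line of (13) gives $(\zeta_i\mathcal V-\lambda)f_i=o(\Omega)$. Choose $v_c$ equal to $v$ near the $y$-projection of $\operatorname{supp}\chi$, and at least $1/3-\kappa/2$ elsewhere. The functions $f_i$ are tame and are $O(h^\infty)$ outside the region where $v_c=v$. These tails add only $O(th^\infty)$ to (9), so
$$(\zeta_ie^{-it(T+v_c)}-\lambda)f_i=o(\Omega).$$

The spectral weight of $f_i$ above $1/3-3\kappa/4$ tends to zero, because $\nu_i$ is supported in $\mathcal K$. Below this energy the eigenvalues of $T+v_c$ are $E_{n'}+o(h)$. By (6) and the spectral theorem, $f_i=o(1)$ for $i\ne j$, and $f_j=c'\psi_n+o(1)$. But $q$ also concentrates in $\mathcal K$, so
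$$0=\langle q_-,u\rangle=\langle\psi_n,f_j\rangle+o(1)=c'+o(1).$$
Since $\|f_i\|^2\to\int e^{-2\eta}d\nu_i$, both measures vanish. This contradiction proves (11).

We can now evaluate the resolvent. Put $Q=1-|q_+\rangle\langle q_-|$, $B'=QBQ$ and $\Gamma=\rho^2/\Omega$. By (10) and (11), the inverse $\mathcal R=(\lambda-B')^{-1}$ on the range of $Q$ has norm $O(1/\Omega)$. By (10) the off-diagonal blocks of $B$ are $O(\rho)$, so the Schur complement is $D=\lambda-\tilde\mu+O(\Gamma)$. For $s-1\ge C\Gamma$ the matrix $\lambda-B$ is therefore invertible, and
$$\langle q_-,(\lambda-B)^{-1}q_+\rangle=\frac1D,\qquad\mathrm{Tr}(\lambda-B)^{-1}=\frac{1+O(\Gamma/\Omega)}{D}+\mathrm{Tr}\,\mathcal R.\tag{14}$$
The last term is no larger than the mean level density. By (8),
$$\|B\|_{\rm HS}^2=\sum_l|M(x_l)|^2\le CNx_0\Omega^{-1/2}\le CN\Omega^{3/2}.$$
The identity $\mathcal R=\lambda^{-1}+\lambda^{-2}B'+\lambda^{-2}B'\mathcal RB'$ then gives $\mathrm{Tr}\,\mathcal R=O(N)$.

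Both $W(a)$ and $J_j(a)q$ are entire and $2\pi$-periodic in $a$. For large $|\lambda|$, shifting the contour by $-i\sigma$ gives
$$\begin{aligned}\mathbb E\,\mathrm{Tr}(\lambda-W)^{-1}&=\mathbb E\,\mathrm{Tr}(\lambda-B)^{-1},\\ \mathbb E\langle J_jq,(\lambda-W)^{-1}J_jq\rangle&=\mathbb E\langle q_-,(\lambda-B)^{-1}q_+\rangle.\end{aligned}\tag{15}$$
In the second line the bra is continued as $J_j(\bar a)q$, and the scalar factors $e^{\pm jN\sigma/2}$ cancel. By analytic continuation along the ray, (15) holds for all $\lambda=s\tilde\mu$ with $s-1\ge C\Gamma$.

We may assume that $N\Gamma$ is small, since otherwise (7) is trivial. Take $\gamma=\sqrt{\Gamma/N}$ and $\lambda=(1+\gamma)\tilde\mu$. For the eigenvalues $\lambda_\alpha$ of $W$ define
$$g_\alpha=\frac{\gamma^2}{|\lambda-\lambda_\alpha|^2}=\frac{\gamma}{2+\gamma}\,\mathrm{Re}\Big(\frac{2\lambda}{\lambda-\lambda_\alpha}-1\Big)\in[0,1],\qquad\pi_\alpha=|\langle u_\alpha,J_jq\rangle|^2 .$$
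By (14) and (15), both $F_1=\sum g_\alpha$ and $F_2=\sum\pi_\alpha g_\alpha$ have mean
$$1+O(\Gamma/\gamma+N\gamma)=1+O(\sqrt{N\Gamma}).$$
Let $\alpha_0$ maximize $g_\alpha$. Since $\sum\pi_\alpha=1$, we have $g_{\alpha_0}\ge F_2$, and so
$$1-\pi_{\alpha_0}\le\sum_\alpha\pi_\alpha(1-g_\alpha)+\sum_{\alpha\ne\alpha_0}g_\alpha\le1+F_1-2F_2 .$$
Consequently
$$\mathbb E\big[1-\max_\alpha\pi_\alpha\big]\le C\sqrt{N\Gamma}.\tag{16}$$
This is the criterion of [6], with Heisenberg time $N$ and a rate $\Gamma$ that has the WKB exponent. Inserting $N\Omega\le CN^{4/5}h^{-1/5}$ and renaming $\delta$ and $R$ completes the proof of (7).

As a first application take the ground state, for which $S(E_0)\to12/5$. The right side of (7) is a negative power of $N$ once $1/h$ exceeds $\frac16\log N$ by a fixed factor. Since $1/h\sim Nx_0^{5/2}/\sqrt{4\pi}$ and $K/K^*-1\sim x_0^2/2$, we obtain the following.

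> Fix $\delta>0$. Suppose that $t\le2.3$ and
> $$\frac{K}{K^*}-1\ \ge\ (1+\delta)\,\frac12\Big(\frac\pi9\Big)^{2/5}\Big(\frac{\log N}{N}\Big)^{4/5}.\tag{17}$$
> Outside a fraction $O(N^{-c})$ of Bloch phases, $U(a)$ has an eigenvector that is asymptotic in norm to the Gaussian ground state of the island. It satisfies
> $$\sum_m|c_{\alpha m}|^4\ge(1-o(1))\sqrt{\frac{2}{N\Omega}}.\tag{18}$$

For (18), let $g$ be the sampled Gaussian. Then $\|g\|_4^4\sim hx_0(2\pi h)^{-1/2}=\sqrt{2/(N\Omega)}$ and $\|g\|_6^3\asymp\|g\|_4^4$. Pair $u_\alpha$ with $|g|^2g$ and apply Hölder's inequality.

At the threshold the island holds only $\frac{2}{5\pi}\log N$ Planck cells. The bound (18) is then $N^{-2/5+o(1)}$, compared with $3/N$ for a random vector. Moreover $\sum_m|c_{\alpha m}|^6\ge(\sum_m|c_{\alpha m}|^4)^2$. This one state therefore exceeds the random matrix sixth moment of *all* states together, about $15/N$, by a factor of at least $cN^{1/6}$. Such an enhancement of higher moments was anticipated in [4].

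The range $t\le2.3$ includes the first Airy maximum, at $t\approx2.06$. For orientation, at $N=401$ the right side of (17) with $\delta=0$ is about $0.011$. The localized state displayed in [4] has $K/K^*-1=0.0216$.

The second application covers the whole Airy scale.

> Suppose that $t\le C_0$ and $h\log N\to0$. Outside a fraction $O(1/N)$ of Bloch phases, all but a vanishing fraction of the approximately $48/(5\pi h)$ levels of the four islands give distinct eigenvectors of $U(a)$. These can be chosen so that their contribution to $L$ is
> $$L_{\rm isl}=\Big(\frac{8\,\Xi}{3\pi}+o(1)\Big)\,x_0\log\frac1h,\qquad\Xi=\int_0^{2/\sqrt3}\frac{d\eta}{P(\eta^2/2-1/3)}.\tag{19}$$
> For fixed $z>0$ this is
> $$L_{\rm isl}\sim\frac{2^{7/3}\,\Xi}{9\pi}\,\sqrt z\;N^{-1/3}\log N.\tag{20}$$

To prove it, we first check that almost all levels are isolated. Only $t\ge2.3$ needs an argument, and we may assume that $t$ converges. Discard the levels for which some $E_n+b/t$, with $b\in\frac\pi2\mathbb Z$, lies within $\kappa'$ of $\pm1/3$. Their fraction vanishes with $\kappa'$. For $\kappa\ll\kappa'$, a remaining level can violate (6) only if, for one of finitely many $b\ne0$, the number $A(E_n+b/t)/(2\pi h)-\frac12$ lies within $O(\kappa)+o(1)$ of an integer.

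Up to $O(h)$ this number is a smooth function of $n$, with derivative $P(E+b/t)/P(E)$. The ratio is analytic in $E$. It is not constant, because $P$ diverges only at $1/3$. Away from finitely many energies the second derivative in $n$ is thus of order $h$. Van der Corput's second derivative test gives equidistribution modulo one, so the fraction of violations is $O(\kappa)+o(1)$.

Since $h\log N\to0$, the right side of (7) is $O(N^{-R})$ for the retained levels. Markov's inequality and a union bound put all their vectors $J_jq$ within $N^{-1}$ of eigenvectors simultaneously. The reflection $\theta\to-\theta$ conjugates $U(a)$ to $U(-a)$ and supplies the islands at $-\pi/2$. The eigenvectors are distinct because the island states are pairwise almost orthogonal.

The error $N^{-1}$ is negligible in $\ell^4$, and Poisson summation gives $\sum_m|c_{\alpha m}|^4\sim hx_0\int|\hat q|^4d\eta$. By the Hausdorff–Young inequality,
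$$\|\hat w-\hat\psi_n\|_4\le Ch^{-1/4}(\Omega+e^{-c/h})=o(1).$$
So $|\hat q|$ may be replaced by $|\hat\psi_n|$.

The closed orbit of energy $E$ has two folds over the momentum axis, at $\pm\eta_E$ with $\eta_E^2=2E+2/3$. At distance $s$ from a fold, the classical momentum density is
$$\varrho=\frac{2}{P\sqrt{2\eta_Es}}\,\big(1+O(\sqrt s)\big).$$
In the uniform Airy approximation [14], $|\hat\psi_n|^4$ averages to $\frac32\varrho^2$ for $s\gg h^{2/3}$. The region $s\lesssim h^{2/3}$ and the oscillating terms contribute $O(1)$. Hence
$$\int|\hat\psi_n|^4d\eta=\frac{4\log(1/h)}{P(E_n)^2\,\eta_{E_n}}+O(1).$$
Sum over levels with density $P\,dE/(2\pi h)$, and multiply by $4/3$ for the four islands and the normalization of $L$. Letting $\kappa\ll\kappa'$ tend to zero slowly gives (19). For fixed $z$ we have $x_0\sim2^{1/3}\sqrt z\,N^{-1/3}$ and $\log(1/h)\sim\frac16\log N$, which gives (20).

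In summary, a saddle-node bifurcation of the kicked rotor produces exact, fully localized eigenstates, and it does so already at the distance (17) from $K^*$. On the Airy scale these states contribute the smooth term (20) to $L$, so they supply neither the growth nor the oscillations in (4). Three questions are left open. The results concern most Bloch phases and do not cover the single value $a=0$. They give no upper bound on the contribution of the remaining states to $L$. Finally, (17) is proved to be sufficient, while its necessity is only predicted by the flooding argument of [6].

**References**

[1] S. Fishman, D. R. Grempel and R. E. Prange, Phys. Rev. Lett. 49 (1982) 509.

[2] E. J. Heller, Phys. Rev. Lett. 53 (1984) 1515.

[3] I. C. Percival, J. Phys. B 6 (1973) L229.

[4] I. Varga, P. Pollner and B. Eckhardt, *Quantum localization near bifurcations in classically chaotic systems*, arXiv:chao-dyn/9907035.

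[5] J. P. Keating and S. D. Prado, *Orbit bifurcations and the scarring of wavefunctions*, arXiv:nlin/0010022.

[6] A. Bäcker, R. Ketzmerick and A. G. Monastra, *Flooding of chaotic eigenstates into regular phase space islands*, arXiv:nlin/0409029.

[7] J. Marklof and S. O'Keefe, *Weyl's law and quantum ergodicity for maps with divided phase space*, arXiv:nlin/0404038.

[8] A. Hassell, Ann. of Math. 171 (2010) 605.

[9] S. Gomes and A. Hassell, *Semiclassical scarring on tori in KAM Hamiltonian systems*, arXiv:1811.11346.

[10] Z. Li and M. Zworski, *Bouncing-ball modes in ergodic billiards*, arXiv:2609.36501.

[11] J. D. Hanson, E. Ott and T. M. Antonsen, Phys. Rev. A 29 (1984) 819; A. Iomin, S. Fishman and G. M. Zaslavsky, Phys. Rev. E 65 (2002) 036215.

[12] M. Zworski, *Semiclassical Analysis*, AMS, 2012.

[13] B. Helffer and J. Sjöstrand, Comm. Partial Differential Equations 9 (1984) 337.

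[14] J. J. Duistermaat, Comm. Pure Appl. Math. 27 (1974) 207; Y. Colin de Verdière, Ann. Henri Poincaré 6 (2005) 925.

[15] M. Sheinman, S. Fishman, I. Guarneri and L. Rebuzzini, *Decay of quantum accelerator modes*, arXiv:quant-ph/0512072.

[16] S. Descombes and M. Thalhammer, BIT Numer. Math. 50 (2010) 729.

[17] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
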